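\documentclass[pre,onecolumn,amsfonts,amssymb,amsmath]{revtex4-1}

\begin{document}

\title{Inverse square root damage profile of notched Lennard-Jones crystals at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the distortion of the lattice ahead of a notch in a loaded two-dimensional crystal. Simulations have described this damage by an exponential profile whose decay length grows with the temperature. We consider the metastable Gibbs state of a triangular lattice with nearest-neighbor Lennard-Jones bonds, continued convexly outside a window of small strains. For small but fixed temperature $T$ and stress intensity factor $K$, we prove that local averages follow the crack field of linear elasticity, with an error bound that is uniform in the notch size. Ahead of a long notch the excess damage decays as $\Gamma(T)K/\sqrt{2\pi x}$, so it has no finite decay length. The amplitude $\Gamma$ vanishes at zero temperature and is positive at $T>0$, and we compute its leading term. We also prove that the state at the tip of a long notch depends on the load only through $K$. This gives the inverse square root size effect for local strength criteria met within the small-load range.
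\end{abstract}
\maketitle

\section{Introduction}

A notched solid under a sub-critical load stays for a long time in an almost stationary state before it breaks. The damage that surrounds the crack tip in this state is commonly used to define the fracture process zone, whose size enters the scaling of the strength.

Yamamoto, Kun and Yukawa \cite{yky} studied this state by molecular dynamics of a Lennard-Jones (LJ) crystal. They measured damage by the loss of six-fold bond order and fitted it, at distance $x$ from the tip, by a constant plus a multiple of $\exp(-x/\xi_{FPZ})$. The fitted length increased with the temperature. An exponential profile had been found earlier in the random fuse model and attributed to screening \cite{alava}, and a power law with a cutoff was found in a model of heterogeneous solids \cite{timar}. All these laws are numerical fits.

Analytical work has treated the crack and the thermal motion of the lattice separately. At zero temperature there are solutions for piecewise linear lattices \cite{thomson,slepyan} and rigorous results for nonlinear lattices in anti-plane shear \cite{bho,braun}. Fluctuating cracks have been studied in continuum elasticity \cite{buchel}. For anharmonic lattices, low-temperature expansions have been analyzed for localized defects \cite{shapeev}, and the free energy of the perfect crystal has been controlled at fixed temperature \cite{adams}. We know of no derivation of the crack-tip field from the Gibbs measure of an anharmonic lattice at fixed $T>0$. The difficulty is that a crack has long fluctuating faces and a singular field, while the signal of interest tends to zero with the distance.

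In this paper we give such a derivation for an opening crack of any length $2L$ under a load $\sigma$. For the model defined below, the damage profile is
\begin{equation}
d(x)=A+\Gamma(T)\,\sigma\left[\frac{L+x}{\sqrt{x(x+2L)}}-1\right]+O(x^{-2/3}),
\label{main}
\end{equation}
with $\Gamma(T)>0$ and an error bound independent of $L$. The form of Eq.~(\ref{main}) involves no harmonic approximation and no expansion in $T$. We first obtain local equilibrium from the time evolution of two coupled samples. We then derive the elastic field, and from it the scaling of the strength and the damage profile.

\section{Model}

We identify the plane with $\mathbb C$ and take a triangular lattice of unit spacing, with cell area $A_0=\sqrt3/2$. A bond $b$ joins $z$ to $z+e_b$, where $e_b$ is one of the vectors $e_j=e^{i\pi(j-1)/3}$, $j=1,2,3$. The particles have in-plane displacements $u$. We write $\nabla_bu=u(z+e_b)-u(z)$ and denote the adjoint of $\nabla$ by $\nabla^*$. Neighbors interact through
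\[
U(r)=r^{-12}-2r^{-6},\qquad k=U''(1)=72,\qquad U'''(1)=-21k .
\]

The real axis runs midway between two rows. The notch is made by cutting the $4L$ bonds that cross the slit $[-L,L]$, where $2L\ge2$ is an integer. Each tip lies halfway between two crossings, and the right tip is always placed in the same way relative to the lattice. Sums and norms run over intact bonds unless stated otherwise. We put $\rho(z)=1+\mathrm{dist}(z,[-L,L])$, and $B_r$ denotes a disc of radius $r$.

A solid under tension has no true equilibrium, so its metastable state needs a prescription. We keep the LJ interaction for $|\nabla_bu|\le\delta$ and remove the route to rupture outside this window:
\begin{equation}
V_b(\xi)=\tfrac k2(e_b\cdot\xi)^2+\chi(|\xi|/\delta)\left[U(|e_b+\xi|)-U(1)-\tfrac k2(e_b\cdot\xi)^2\right].
\label{pot}
\end{equation}
Here $0\le\chi\le1$ is smooth, equal to one on $[0,1]$ and zero beyond $2$. The bracket is $O(|\xi|^3)$, hence
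\begin{equation}
|V_b''-a_b^0|\le C\delta,\qquad a_b^0=k\,e_b\otimes e_b .
\label{contrast}
\end{equation}
We fix $\delta$ small, independently of $L$, $\sigma$ and $T$. It will turn out that each bond, including those at the tips, leaves the window only with probability $O(e^{-c/T})$. Constants $C,c>0$ never depend on $L$, $\sigma$ or $T$.

On a rhombic torus we take $u=Fz+{}$periodic, where the real $2\times2$ matrix $F$ is the remote displacement gradient. The weight is $\exp[-\sum_bV_b(\nabla_bu)/T]$, with $u$ defined up to a translation. At $T=0$ we take the minimizer. The state $\langle\cdot\rangle$ is any limit point as the torus becomes infinite, and $m=\langle u\rangle$.

The notched lattice is stable uniformly in $L$. On a large torus, every periodic $\varphi$ obeys
\begin{equation}
\sum_b|\nabla_b\varphi|^2\le C\sum_b(e_b\cdot\nabla_b\varphi)^2 .
\label{korn}
\end{equation}
To see this, interpolate $\varphi$ linearly on the intact triangles. The right side controls the symmetric part of the gradient. The intact part of a square of side $8L$ around the notch is covered, up to parts of two triangles, by four overlapping rectangles of bounded aspect ratio. Korn's inequality in these rectangles shows that $\varphi$ is close there to one infinitesimal rigid motion. With a cutoff on the scale $L$, replace $\varphi$ near the notch by this motion and fill the hole. Korn's inequality on the full torus then gives Eq.~(\ref{korn}).

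By Eqs.~(\ref{contrast}) and (\ref{korn}), the Hessian of the energy dominates a multiple of the graph Laplacian. The Brascamp-Lieb inequality \cite{bl} therefore bounds the variance of $u(z)-u(z')$ by $CT$ times the effective resistance between $z$ and $z'$. The bound survives linear tilts of the measure, so the tails are Gaussian. A single bond has variance at most $CT$, and
\begin{equation}
\langle|u(z)-u(z')-m(z)+m(z')|^2\rangle\le CT\ln r,\qquad z,z'\in B_r,
\label{var}
\end{equation}
if $r\ge2$ and the disc avoids the notch, or is centered at a tip with $r\le L$.

A local observable $f_z$ is a function of the $\nabla_bu$ on intact bonds within distance $5$ of $z$. We call it smooth if its first and second derivatives are bounded, and write $\mathrm{Lip}f$ for its Lipschitz constant. At $T>0$, a bounded function of the bonds at one site can be replaced by a smooth observable with the same averages. It suffices to take its conditional expectation given all particles except that site and its neighbors. Differentiating the conditional weight and using the variance bound shows that the first two derivatives are $O(T^{-1/2})$ and $O(T^{-1})$. Our results for smooth observables therefore extend to bounded ones, with constants that depend on $T$.

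\section{Time evolution}

The Gibbs states are stationary under the Langevin dynamics
\[
du=-\nabla^*V'(\nabla u)\,dt+\sqrt{2T}\,dW .
\]
We compare two states by driving them with the same noise. This device is due to Funaki and Spohn \cite{fs}. It was made quantitative for interface models in Refs.~\cite{aw,ad}, and combined with regularity at small contrast in Ref.~\cite{dw}. We derive here the estimates that we need.

\emph{Comparison of two states.} Consider two states, with means $m$ and $m'$, that have no notch in $B_{2r}(z)$. With $\alpha=1/40$ we claim
\begin{equation}
|\langle f_z\rangle-\langle f_z\rangle'|\le C\,\mathrm{Lip}f\;r^{\alpha-1}
\left[\sqrt T+\min_{\omega_0}\,\mathrm{rms}_{B_r(z)}\,(m-m'-\omega_0)\right],
\label{comp}
\end{equation}
where rms is the root mean square and $\omega_0$ is a constant vector.

Sample both states, freeze the particles outside $B_r$, and evolve the others with a common noise. Each law is preserved. The difference $\omega=u-u'$ solves
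\begin{equation}
\dot\omega+\nabla^*a\nabla\omega=0,
\label{para}
\end{equation}
with symmetric matrices $a_b(t)$ such that $|a_b-a_b^0|\le C\delta$. Let $J(s)$ be the mean of $|\nabla\omega|^2$ over $Q_s=B_s\times(-s^2,0)$. For a cutoff function $\zeta$ and a bond $b=(z',z'')$,
\begin{equation}
\nabla_b(\zeta^2\omega)\cdot a\nabla_b\omega=\nabla_b(\zeta\omega)\cdot a\nabla_b(\zeta\omega)-(\nabla_b\zeta)^2\,\omega(z')\cdot a\,\omega(z'').
\label{cut}
\end{equation}
Together with Eq.~(\ref{korn}), this gives the Caccioppoli inequality
\begin{equation}
J(s/2)\le Cs^{-2}\,\mathrm{mean}_{Q_s}|\omega-\omega_0|^2 .
\label{cacc}
\end{equation}

Let $h$ solve Eq.~(\ref{para}) with $a=a^0$ in $Q_s$, with the initial and boundary values of $\omega$. The energy estimate bounds the mean of $|\nabla(\omega-h)|^2$ by $C\delta^2J(s)$. Lattice differences and time derivatives of $h$ solve the same equation as $h$. Repeated use of Eq.~(\ref{cacc}) and the Sobolev inequality thus give $|\nabla h|^2\le CJ(s)$ in $Q_{s/2}$. For $\gamma<1/8$ and $\gamma s\ge5$ it follows that
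\begin{equation}
J(\gamma s)\le C_0(1+\delta^2\gamma^{-4})J(s).
\label{step}
\end{equation}
Choose $\gamma$ with $2C_0\le\gamma^{-\alpha}$, and $\delta\le\gamma^2$. Iteration gives $J(5)\le Cr^{\alpha}J(r/2)$. Now apply Eq.~(\ref{cacc}), normalize $u=m$ and $u'=m'$ at one frozen site on the rim, and take expectations. By Eq.~(\ref{var}) we obtain Eq.~(\ref{comp}), the logarithm being absorbed by the spare factor $r^{\alpha/2}$. For bounded $r$ the claim is immediate from Eq.~(\ref{var}).

\emph{The perfect crystal.} Without a notch $m=Fz$, so Eq.~(\ref{comp}) shows that the torus averages converge. We call the limit $\bar f(F)$.

To control its dependence on the parameters, write $u=Fz+\theta\psi$ with $\theta=\sqrt T$. Then $\psi$ follows a Langevin dynamics at unit temperature with the bond force $\int_0^1V_b''(Fe_b+s\theta\xi)\,\xi\,ds$, where $\xi=\nabla_b\psi$. On a torus this dynamics is contractive, and its stationary solution is differentiable in $(F,\theta)$. The first and second derivatives $\psi_1,\psi_2$ in any direction solve
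\[
\dot\psi_i+\nabla^*V''\nabla\psi_i=\nabla^*S_i,\qquad
|S_1|\le C(1+|\nabla\psi|)^2,\qquad |S_2|\le C(1+|\nabla\psi|)^3+C|\nabla\psi_1|^2 .
\]
With $a^0$ in place of $V''$, the map $S_i\mapsto\nabla\psi_i$ is bounded on space-time $L^p$, $1<p<\infty$, uniformly in the torus. This is the parabolic maximal regularity estimate, a consequence of the Marcinkiewicz multiplier theorem \cite{stein}. For $p=2,4$ and small $\delta$, a Neumann series extends it to $V''$.

By stationarity, $\langle|\nabla\psi_1|^4\rangle$ and then $\langle|\nabla\psi_2|^2\rangle$ are bounded. H\"older's inequality gives the following \emph{regularity property}. If a local function of $(F,\theta,\nabla\psi)$ has derivatives up to second order that are polynomially bounded in $\nabla\psi$, its average has a Lipschitz gradient in $(F,\theta)$, up to and including $\theta=0$. For derivatives in $F$ one has $|\theta S_1|\le C$, so that also
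\begin{equation}
|\bar f(F)-\bar f(F')|\le C\,\mathrm{Lip}f\,|F-F'| .
\label{lip}
\end{equation}

Let $\bar\tau_j(F)$ be the mean bond force $V'$ in direction $e_j$. The stress is $P(F)=A_0^{-1}\sum_j\bar\tau_j\otimes e_j$. By the implicit function theorem, at small $T$ there is a stress-free dilation $F_T=\lambda_TI$ with $\lambda_T=O(\sqrt T)$. By hexagonal symmetry the forces $\bar\tau_j(F_T)$ are equal multiples of $e_j$, so they vanish.

Dilations, rotations and pure shears carry inequivalent representations of the hexagonal group. The elastic tensor $\mathsf C=P'(F_T)$ is therefore isotropic. It multiplies these three types of matrices by $2B$, $2\kappa$ and $2\mu$, where
\[
B=\tfrac{\sqrt3}2k+O(\sqrt T),\qquad \mu=\tfrac{\sqrt3}4k+O(\sqrt T),\qquad \kappa=O(\sqrt T).
\]
We keep $\kappa$ because Eq.~(\ref{pot}) is not rotation invariant outside the window.

We load the sample by choosing the diagonal $F$ near $F_T$ for which $P(F)=\mathrm{diag}(\sigma',\sigma)$. Any lateral stress $|\sigma'|\le\sigma$ is allowed, which includes both free sides and fixed width. Then $|F-F_T|+|\bar\tau_j(F)|\le C\sigma$. We set
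\[
K=\sigma\sqrt{\pi L},\qquad \nu=K+\sqrt T ,
\]
and assume from now on that $\nu\le\nu_0$, a small constant.

\emph{The notched crystal.} Put $w=m-Fz$ and $\tau_b=\langle V_b'(\nabla_bu)\rangle$. Couple the notched torus to the perfect one. Their difference obeys Eq.~(\ref{para}) with the forces of the $4L$ cut bonds as a source, and each of these has mean square at most $C\nu^2$. The trace and Poincar\'e inequalities give $\sum_{\rm cut}|\nabla_b\omega|^2\le CL\sum_b|\nabla_b\omega|^2$. The stationary energy balance then yields the crude bound
\begin{equation}
\sum_b\left(|\nabla_bw|^2+|\tau_b-\bar\tau_b(F)|^2\right)\le C\nu^2L^2 .
\label{global}
\end{equation}
In particular, limit points of the torus states exist.

Let $\nabla w(z)$ be the gradient of the interpolated $w$ on any intact triangle at $z$. With $\rho=\rho(z)$, define
\[
M(z)^2=\rho^{-2}\sum_{b\subset B_{\rho/2+5}(z)}|\nabla_bw|^2 .
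\]
We apply Eq.~(\ref{comp}) with $r=\rho/8$ and $f=\nabla_bu$. Comparing first with the perfect crystal, and then with the notched state translated by $h$, $|h|\le\rho/8$, we find
\begin{align}
|\nabla w(z)|&\le C\rho^{\alpha}(M+\sqrt T/\rho),\label{pt}\\
|\nabla w(z+h)-\nabla w(z)|&\le C\rho^{\alpha-1}[\sqrt T+(1+|h|)M].\label{slow}
\end{align}
By Eq.~(\ref{slow}), $m$ differs in $B_\ell(z)$ from an affine map of gradient $F+\nabla w(z)$ by at most $C\ell\rho^{\alpha-1}(\sqrt T+\ell M)$. A third application of Eq.~(\ref{comp}), with radius $\ell=\rho^{3/4}$, gives local equilibrium:
\begin{equation}
|\langle f_z\rangle-\bar f(F+\nabla w(z))|\le C\,\mathrm{Lip}f\;\rho^{-1/5}(M+\sqrt{T/\rho}).
\label{loc}
\end{equation}
For bounded $\rho$ these three estimates follow directly from the variance bound. The constants in Eqs.~(\ref{korn}), (\ref{comp}), (\ref{lip}) and (\ref{loc}) do not depend on the small number $\delta$.

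For smooth $f$ we can now linearize:
\begin{align}
\langle f_z\rangle&=\bar f(F)+\bar f'(F_T):\nabla w(z)+O(R(z)),\label{lin}\\
R&=\rho^{-1/5}(M+\nu\rho^{-1/2})+\min(|\nabla w|,|\nabla w|^2).\nonumber
\end{align}
Replacing $\bar f'(F)$ by $\bar f'(F_T)$ costs $C\sigma|\nabla w|$, which is $O(R)$ by Eq.~(\ref{pt}). Indeed, if $L\ge\rho^{9/20}$ then $\sigma\rho^\alpha\le\rho^{-1/5}$. Otherwise Eq.~(\ref{global}) gives $\sigma\rho^\alpha M\le C\nu L^{1/2}\rho^{\alpha-1}\le C\nu\rho^{-3/4}$.

\section{Elastic field of the notch}

Let $v$ be the finite-energy solution of linear elasticity with tensor $\mathsf C$ in the slit plane, with a pressure $\sigma$ on the faces. In this section we prove that, for all $L$ and all sites,
\begin{equation}
|\nabla w(z)-\nabla v(z)|\le C\nu\,\rho(z)^{-2/3}.
\label{field}
\end{equation}
We first obtain this under a hypothesis on the elastic energy, and then remove the hypothesis by induction over length scales.

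\emph{Continuum solutions.} We use Muskhelishvili's method \cite{musk}, extended to $\kappa\ne0$. For a complex displacement $v$, put $p=B\,\mathrm{div}\,v+i\kappa\,\mathrm{curl}\,v$ and $q=2\mu\bar\partial v$. Equilibrium reads $\bar\partial p+\partial q=0$, and the traction on a horizontal line is $i(p-q)$. Equilibrium is equivalent to the holomorphy of $\Phi=(B+\mu)\,\mathrm{div}\,v+i(\kappa+\mu)\,\mathrm{curl}\,v$. Any $\Phi=O(z^{-2})$ that is holomorphic off the slit defines a single-valued solution through
\begin{equation}
p=c_+\Phi+c_-\overline\Phi,\qquad
p-q=c_+[\Phi(z)+\Phi(\bar z)]+c_-(z-\bar z)\overline{\Phi'(z)},
\label{musk}
\end{equation}
where $2c_\pm=B/(B+\mu)\pm\kappa/(\kappa+\mu)$. On both faces $p-q=c_+(\Phi^++\Phi^-)$, with $\Phi^\pm$ the two boundary values. The field $v$ is thus given by
\begin{equation}
\Phi=\frac{\sigma Z}{2c_+},\qquad Z(z)=\frac z{\sqrt{z^2-L^2}}-1,\qquad
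\mathrm{div}\,v=\frac{\sigma\,\mathrm{Re}\,Z}{B_*},
\label{griffith}
\end{equation}
where $B_*=2c_+(B+\mu)=B+O(\kappa)$. At lattice sites $|\nabla v|\le CK\rho^{-1/2}$ and $|\nabla^2v|\le CK\rho^{-3/2}$.

Fix a site $z_0$ with large $r=\rho(z_0)$, and put $\ell=r^{3/4}$. Let $\Psi$ be a constant matrix of norm one times a smooth bump of unit integral and radius $\ell$ at $z_0$. We need the field $\varphi$ that satisfies
\begin{equation}
\int\mathsf C\nabla\varphi:\nabla\omega=\int\Psi:\nabla\omega
\label{dual}
\end{equation}
for all finite-energy $\omega$ in the slit plane. It is the whole-plane solution plus a correction that cancels the traction on the slit. The $n$th derivatives of the whole-plane solution are $O((\ell+|z-z_0|)^{-1-n})$.

For a point source at $z_1$, the whole-plane stress is homogeneous of degree $-2$. Hence $\Phi\propto(z-z_1)^{-2}$ and $q=-c_-(z-z_1)\overline{\Phi'}+\mathrm{const}\,(\bar z-\bar z_1)^{-2}$. At real $\xi$ the traction is a combination of $(\xi-z_1)^{-2}$, $(\xi-\bar z_1)^{-2}$ and $(z_1-\bar z_1)(\xi-\bar z_1)^{-3}$. Now the function
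\[
\Pi(z,z_1)=-\frac{(Y-1)^2}{4Y(z-z_1)^2},\qquad
Y=\sqrt{\frac{(z-L)(z_1+L)}{(z+L)(z_1-L)}},\qquad Y|_{z=z_1}=1,
\]
is holomorphic off the slit and is $O(z^{-2})$. It obeys $\Pi^++\Pi^-=(\xi-z_1)^{-2}$, because $Y^+=-Y^-$. The correction is therefore generated by a combination of $\Pi(z,z_1)$, $\Pi(z,\bar z_1)$ and $(z_1-\bar z_1)\partial_{\bar z_1}\Pi(z,\bar z_1)$, averaged over the bump.

Put $D=r+|z-z_0|$ and $\rho_t=\min|z\mp L|$. Then $|Y|^{\pm2}\le C(D/r)(1+D/\rho_t)$. We use the maximum principle near $z=z_1$ and Cauchy's estimate for derivatives. This gives
\begin{equation}
|\nabla\varphi|\le Cg,\qquad
g=(\ell+|z-z_0|)^{-2}+r^{-1/2}D^{-3/2}(1+D/\rho_t)^{1/2}.
\label{green}
\end{equation}
For $\rho\ge2$ it also gives $|\nabla^2\varphi|\le Cg\rho^{-3/4}$, since $\ell+|z-z_0|\ge c\rho^{3/4}$.

\emph{Reciprocity.} The mean force on each particle vanishes, both with and without the notch. Therefore
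\begin{equation}
\sum_b[\tau_b-\bar\tau_b(F)]\cdot\nabla_b\varphi=\sum_{\rm cut}\bar\tau_b(F)\cdot\nabla_b\varphi
\label{balance}
\end{equation}
for every finitely supported $\varphi$. By Eq.~(\ref{global}) this extends to the field just constructed, which tends to a constant like $1/|z|$.

Extend the interpolated $w$ from each face to the slit, with a gradient bounded by that on nearby bonds. In a lattice cell away from the notch, Eq.~(\ref{lin}) with $f=V'$ turns the three terms on the left of Eq.~(\ref{balance}) into $\int_{\rm cell}\mathsf C\nabla w:\nabla\varphi+O(Rg)$. Here the variation of $\nabla w$ inside the cell is controlled by Eq.~(\ref{slow}), and that of $\nabla\varphi$ by Eq.~(\ref{pt}) and the bound on $\nabla^2\varphi$. In cells next to the notch $R\ge c(M+\nu)$, so the sum and the integral are separately $O(Rg)$.

On the right of Eq.~(\ref{balance}) there are two cut bonds per unit length, and $\bar\tau_2+\bar\tau_3=(0,\sigma)$. Up to the same error this side is $\sigma\int_{-L}^L(\varphi_y^+-\varphi_y^-)$, which equals $\int\mathsf C\nabla v:\nabla\varphi$. Equation~(\ref{dual}) now gives
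\begin{equation}
\left|\int\Psi:\nabla(w-v)\right|\le C\sum_zR(z)g(z).
\label{recip}
\end{equation}

\emph{A conditional estimate.} For $s\ge1$ define
\[
\mathcal E(s)=\sup\sum_{b\subset B_s}|\nabla_bw|^2,\qquad
\mathcal I(s)=\sup\sum_{b\subset B_s}|\nabla_bw|,
\]
with suprema over all centers. By covering, each grows by at most $Cn^2$ when $s$ is multiplied by $n$. Moreover,
\begin{equation}
\sum_{z\in B_s}M(z)^2\le C\mathcal E(s),\qquad
\sum_{z\in B_s}\rho^{-\beta}\le C\max(s^{2-\beta},s)\quad(\beta>0,\ \beta\ne1).
\label{sums}
\end{equation}
For the first bound, sites with $\rho\le s$ give each bond a bounded total weight, while sites with $\rho>s$ have $M^2\le C\mathcal E(s)/s^2$. The second follows from $\rho\ge1+|\mathrm{Im}\,z|$.

Let $\nu\le N\le1$. We claim that
\begin{equation}
\mathcal E(s)\le N^2s\ \text{ for all }s\ge r=\rho(z_0)
\quad\Longrightarrow\quad
|\nabla w(z_0)-\nabla v(z_0)|\le CNr^{-2/3}.
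\label{cond}
\end{equation}
For bounded $r$ this is immediate. Otherwise we estimate Eq.~(\ref{recip}). In $B_{r/2}(z_0)$ we have $M\le CNr^{-1/2}$, so Eq.~(\ref{pt}) gives $R\le CNr^{-7/10}$. This disc contributes at most $CNr^{-7/10}\ln r$.

Outside the disc the second term of $g$ dominates. We use $\min(t,t^2)\le t^{7/5}$, H\"older's inequality and Eq.~(\ref{sums}). For $D\ge r$ and any disc of radius $1\le s\le D$,
\[
\sum_{B_s}R\le C\left[s^{4/5}\mathcal E(s)^{1/2}+\nu s^{13/10}+s^{3/5}\mathcal E(s)^{7/10}\right]\le CND^{7/10}s^{3/5}.
\]
Since $3/5>1/2$, summing over dyadic rings around the tips gives
\[
\sum_{B_D(z_0)}R\,(1+D/\rho_t)^{1/2}\le CND^{13/10}.
\]
Each dyadic value of $D\ge r$ thus contributes $CNr^{-1/2}D^{-1/5}$, and these add up to $CNr^{-7/10}$. Finally, by Eq.~(\ref{slow}) and the bound on $\nabla^2v$, the average over the bump differs from the value at $z_0$ by $O(Nr^{-7/10})$. This proves Eq.~(\ref{cond}).

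\emph{An energy inequality up to the faces.} Equation~(\ref{cond}) gains nothing next to the notch. There we use
\begin{equation}
\mathcal E(s)^{1/2}\le C\left[\nu s^{1/2}+\mathcal I(s)/s\right].
\label{reverse}
\end{equation}
To prove it, write $\tau_b-\bar\tau_b(F)=a_b^0\nabla_bw+n_b$. The observable $V_b'(\xi)-a_b^0\xi$ has Lipschitz constant $C\delta$. Equations~(\ref{lip}), (\ref{loc}) and (\ref{sums}) therefore bound the $\ell^2$ norm of $n$, on a square of side comparable to $s$, by $C\delta[\mathcal E(s)^{1/2}+\sqrt{Ts}]$.

Take such a square containing $B_{2s}$, either disjoint from the real axis or centered on it. There is a function $w_0$, constant along every intact bond of the square, such that $\|w-w_0\|_2\le C\mathcal I(s)$ there. For a square off the axis this is the planar Sobolev-Poincar\'e inequality. For a square on the axis we apply that inequality to the two halves, which gives two constants. If an intact bond joins the halves, the doubled square contains at least $cs$ such bonds. The $\ell^1$ trace inequality then shows that the constants differ by at most $C\mathcal I(s)/s$, so one constant suffices.

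Insert $\varphi=\zeta^2(w-w_0)$ in Eq.~(\ref{balance}), with a cutoff $\zeta$ equal to one on $B_s$ and zero outside $B_{2s}$. Summing differences outward from each face gives $\sum_{\rm faces}|\varphi|^2\le Cs\|\nabla\varphi\|_2^2$. The right side of Eq.~(\ref{balance}) is then at most $C\sigma\sqrt{Ls}\,\|\nabla\varphi\|_2$. Equations~(\ref{cut}) and (\ref{korn}) yield
\[
\|\nabla w\|_{\ell^2(B_s)}\le C\mathcal I(s)/s+C\nu s^{1/2}+C\delta\,\mathcal E(s)^{1/2}.
\]
We take the supremum over centers. The last term is finite by Eq.~(\ref{global}) and its constant does not depend on $\delta$, so it can be absorbed. This proves Eq.~(\ref{reverse}).

\emph{Induction over scales.} We pass from large to small scales, as in the regularity theory of homogenization \cite{al}. Put $N_*=C_*\nu$, with $C_*$ large. By Eq.~(\ref{global}), $\mathcal E(s')\le N_*^2s'$ for all $s'\ge L^2$.

Suppose that this inequality holds for all $s'\ge2s$, and let $0<\eta<1$. The hypothesis of Eq.~(\ref{cond}) then holds at every site with $\rho\ge\eta s$, with $N=N_*\sqrt{2/\eta}$. At these sites
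\[
|\nabla w|\le CK\rho^{-1/2}+CN_*\eta^{-1/2}\rho^{-2/3}.
\]
At most $C\eta s^2$ other sites lie in a disc $B_s$. By the Cauchy-Schwarz inequality they contribute at most $C\sqrt\eta\,N_*s^{3/2}$ to $\mathcal I(s)$. Equation~(\ref{reverse}) becomes
\[
\sqrt{\mathcal E(s)/s}\le C_1\left[\nu+N_*\sqrt\eta+N_*\eta^{-1/2}s^{-1/6}\right].
\]
Choose $C_*\ge3C_1$ and $\sqrt\eta=1/(3C_1)$. Next choose $s_0\ge1/\eta$ with $C_1\eta^{-1/2}s_0^{-1/6}\le1/3$, and finally $\nu_0$ so small that $N\le1$. For $s\ge s_0$ the right side is at most $N_*$, so the induction reaches the fixed scale $s_0$. Hence $\mathcal E(s)\le C\nu^2s$ for all $s\ge1$, and Eq.~(\ref{cond}) proves Eq.~(\ref{field}).

It follows that $R\le C\nu\rho^{-7/10}$. By Eq.~(\ref{lin}), every smooth observable obeys
\begin{equation}
\langle f_z\rangle=\bar f(F)+\bar f'(F_T):\nabla v(z)+O(\nu\rho^{-2/3}).
\label{master}
\end{equation}
Also $|\nabla_bm|\le C\nu\le\delta/2$ on every intact bond, if $\nu_0$ is small. The Gaussian tails then show that any given bond leaves the LJ window with probability at most $Ce^{-c/T}$, as announced.

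\section{Macroscopic strength}

We first apply Eq.~(\ref{master}) to the local stress $\Sigma=A_0^{-1}\sum_jV_j'\otimes e_j$. At a site next to the axis, a distance $x$ ahead of the tip, Eqs.~(\ref{musk}) and (\ref{griffith}) give
\begin{equation}
\langle\Sigma_{yy}\rangle=\sigma\,\frac{L+x}{\sqrt{x(x+2L)}}+O(\nu x^{-2/3}).
\label{stress}
\end{equation}
The leading term does not contain $T$. Thermal vibrations therefore do not screen the stress concentration.

Failure is decided at the tip itself, where Eq.~(\ref{stress}) says little. The scaling of the strength rests on Barenblatt's hypothesis that this region is autonomous \cite{barenblatt}, which we now prove for the model. Take two notches with $L\le L'$ at the same $T$ and $K$, and align their right tips. For a smooth observable at a fixed position relative to the tip,
\begin{equation}
|\langle f\rangle_L-\langle f\rangle_{L'}|\le C_f\,\nu L^{-1/10}.
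\label{auto}
\end{equation}

We repeat the derivation of Eq.~(\ref{comp}) in a disc of radius $r\le L/C$ centered at the tip. Only the estimate of the constant-coefficient solution $h$ changes. Writing $J_h$ for its mean square gradient, we show that
\begin{equation}
J_h(\gamma s)\le C\gamma^{-1}J_h(s)\qquad\text{for } s\ge s(\gamma),
\label{tip}
\end{equation}
with $C$ independent of $\gamma$.

Take any sequence of solutions with $s\to\infty$ and $J_h(s)=1$, subtract constants, and rescale to the unit cylinder. Equation~(\ref{cacc}) and the energy estimate for $\dot h$ make the sequence locally compact in $L^2$. Any limit solves the parabolic Lam\'e system with traction-free faces. So do its time derivatives, hence $\dot h$ is locally bounded in $L^2$ at each time.

We now use Grisvard's theorem \cite{grisvard}. A finite-energy solution of the static Lam\'e system with square-integrable force is H\"older continuous with exponent $1/2$ at the tip of a traction-free slit, with a norm controlled by the energy and the force. The mean square oscillation of the limit on $Q_{2\gamma}$ is thus at most $C\gamma$. Equation~(\ref{cacc}) gives $\limsup J_h(\gamma s)\le C\gamma^{-1}$, which proves Eq.~(\ref{tip}).

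The factor in Eq.~(\ref{step}) becomes $C(\gamma^{-1}+\delta^2\gamma^{-4})$. For small $\delta$, Eq.~(\ref{comp}) therefore holds at the tip with $r^{\alpha-1/2}$ in place of $r^{\alpha-1}$. In the disc, both functions $\sigma Z$ equal $K/\sqrt{2\pi(z-L)}+O(KL^{-1/2})$. Equation~(\ref{field}) gives $|\nabla(m-m')|\le C\nu(L^{-1/2}+\rho^{-2/3})$. By the Sobolev-Poincar\'e inequality, the bracket in Eq.~(\ref{comp}) is at most $C\nu(rL^{-1/2}+r^{1/3})$. For large $L$ the choice $r=L^{3/4}$ gives the bound $C\nu L^{-17/160}$, and Eq.~(\ref{auto}) follows.

Consequently, as $L\to\infty$ at fixed $K$, the states converge to a state of the semi-infinite crack that depends only on $K$ and $T$. We denote its averages by $f_\infty(K,T)$.

Suppose that the critical load $\sigma_c$ is the smallest load at which some $\langle f\rangle$ near the tip reaches a threshold $f_*$. An example is the probability that the tip bond exceeds a given length. Put $K_c(f_*)=\inf\{K:f_\infty(K,T)\ge f_*\}$, and assume $K_c+\sqrt T<\nu_0$. By Eq.~(\ref{auto}), $\sigma_c\sqrt{\pi L}$ lies between the two values $K_c(f_*\pm O(L^{-1/10}))$. The function $K_c$ is monotone, so it is continuous except at countably many thresholds. For all other thresholds,
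\begin{equation}
\sigma_c(L,T)=\frac{K_c(T)+o(1)}{\sqrt{\pi L}}\qquad(L\to\infty).
\label{strength}
\end{equation}
This has the form of the leading term of the strength law fitted in Ref.~\cite{yky}. The temperature enters through the state of the tip, and not through a relaxation of the surrounding stress.

\section{Micro-structure of damage}

Following Ref.~\cite{yky}, the damage at a site is
\[
d_z=1-\Big|\frac16\sum_{b\ni z}e^{6i\vartheta_b}\Big|,
\]
where $\vartheta_b$ is the direction of the displaced bond. This function is bounded, so Eq.~(\ref{master}) applies at $T>0$ with a constant that depends on $T$.

By hexagonal symmetry, $\bar d'(F_T)$ is a multiple of the identity. To first order the damage therefore responds only to the dilation, which is given by Eq.~(\ref{griffith}). We obtain
\begin{equation}
\langle d_z\rangle=A+\Gamma(T)\,\sigma\,\mathrm{Re}\,Z(z)+O(\rho^{-2/3}),\qquad
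A=\bar d(F),\qquad
\Gamma=\frac{\partial_\lambda\bar d(\lambda I)|_{\lambda_T}}{2B_*}.
\label{damage}
\end{equation}
At sites within a fixed distance of the axis this is Eq.~(\ref{main}). Averaging over a strip of fixed width, as was done in Ref.~\cite{yky}, does not change it.

\emph{The amplitude.} It remains to show that $\Gamma\neq0$. Let $d_s$ be $d$ multiplied by the six factors $\chi(|\nabla_bu|/\delta)$. For $|\lambda|\le\delta/2$, the average of $d-d_s$ is $O(e^{-c/T})$ and its second derivative in $\lambda$ is $O(1/T)$. Its first derivative at $\lambda_T$ is therefore exponentially small as well.

The smooth function $d_s$ vanishes to second order at pure dilations. By Taylor's formula, the regularity property applies to $\theta^{-2}d_s(\lambda e_b+\theta\nabla_b\psi)$. Hence
\begin{equation}
\bar d(F_T)=T\mathcal D(0)+O(T^{3/2}),\qquad
\partial_\lambda\bar d(\lambda I)|_{\lambda_T}=T\mathcal D'(0)+O(T^{3/2}),
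\label{lowT}
\end{equation}
where $\mathcal D(\lambda)$ is the Gaussian average obtained at $\theta=0$.

To second order, $d$ is $18$ times the variance of the six bond rotations $e_b^\perp\cdot\nabla_bu/l$, where $l=1+\lambda$. For a wave vector $\mathbf q$, put $s_j=\sin(\mathbf q\cdot e_j/2)$ and
\[
G_\parallel=4\sum_js_j^2\,e_j\otimes e_j,\qquad
G_\perp=4\sum_js_j^2\,e_j^\perp\otimes e_j^\perp,\qquad
\mathbf n=\sum_j\sin(\mathbf q\cdot e_j)\,e_j^\perp .
\]
The mean square of the rotations has the matrix $G_\perp/3l^2$, and their mean has the Fourier symbol $i\mathbf n/3l$. With $H=6G_\perp-2\,\mathbf n\otimes\mathbf n$, this gives
\[
\mathcal D(\lambda)=l^{-2}\int\mathrm{tr}\left\{H\left[U''(l)G_\parallel+l^{-1}U'(l)G_\perp\right]^{-1}\right\},
\]
where the integral is the average over the Brillouin zone. We differentiate at $l=1$ and use $U'''(1)=-21k$. The result is
\begin{equation}
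A=\frac{I_1}kT+O(T^{3/2}+\sigma^2),\qquad
\Gamma=\frac{19I_1-I_2}{\sqrt3\,k^2}\,T+O(T^{3/2}),
\label{amp}
\end{equation}
with the pure numbers
\[
I_1=\int\mathrm{tr}(HG_\parallel^{-1}),\qquad
I_2=\int\mathrm{tr}(HG_\parallel^{-1}G_\perp G_\parallel^{-1}).
\]

These can be bounded by hand. Let $X_1=\sum_js_j^2$ and $X_2=\sum_{i<j}s_i^2s_j^2$, so that $\mathrm{tr}\,G_\parallel=4X_1$ and $\det G_\parallel=12X_2$. Since $e_2=e_1+e_3$, the three numbers $|s_j|$ obey the triangle inequalities. Heron's formula then gives $X_1^2\le4X_2$, so the eigenvalues of $G_\parallel$ differ by at most a factor $3$.

The matrix $G_\perp$ is $G_\parallel$ rotated by a right angle. Hence $G_\parallel/3\le G_\perp\le3G_\parallel$ and $2\le\mathrm{tr}(G_\perp G_\parallel^{-1})\le10/3$. The Cauchy-Schwarz inequality gives $\mathbf n\otimes\mathbf n\le(3-X_1)G_\perp$, so $2X_1G_\perp\le H\le6G_\perp$. Since $\int X_1=3/2$, we conclude that
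\begin{equation}
6\le I_1\le20,\qquad I_1/3\le I_2\le3I_1 .
\label{bounds}
\end{equation}
Thus $19I_1-I_2\ge16I_1>0$, and $\Gamma(T)>0$ at all sufficiently small $T>0$. The amplitude is closely tied to the thermal background. As $T\to0$, the ratio $\Gamma/\bar d(F_T)$ tends to $(19-I_2/I_1)/(72\sqrt3)$, which lies between $0.128$ and $0.150$ in our units.

\emph{Absence of a decay length.} Let $L\to\infty$ in Eq.~(\ref{main}) at fixed $K>0$ and $T>0$. The limit exists by Eq.~(\ref{auto}), and
\begin{equation}
d(x)-A=\frac{\Gamma(T)\,K}{\sqrt{2\pi x}}\left[1+O(x^{-1/6})\right],
\label{tail}
\end{equation}
where the constant in the error depends on $T$ and $K$. No exponential profile with a decay length independent of the notch size is compatible with this result.

At $T=0$ the situation is different. The damage is then of second order in the strain, and Eq.~(\ref{field}) gives $d(x)\le CK^2/x$ for the semi-infinite crack. The inverse square root tail is thus a thermal effect. The crack dilates the lattice, the dilated bonds soften, and their angles fluctuate more strongly. The crack-tip softening itself is well known from dynamic fracture \cite{abraham}.

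\emph{Breakable bonds at the tips.} The profile does not depend on the suppression of rupture at the tips. At $T>0$, restore a fixed number $n$ of the cut bonds next to the tips, and give them the full LJ potential. They can then break and heal freely.

The new state has a density proportional to $\exp(-\sum U/T)\le e^{n/T}$ with respect to the old one. Its normalization is bounded below uniformly in $L$. Indeed, the conditional density of one particle is at most $C/T$, so with probability at least $1/2$ all $n$ bond lengths exceed $c\sqrt{T/n}$. The new state thus obeys Eq.~(\ref{var}) with the old $m$ and a constant that depends on $n$ and $T$.

Apart from the local Gibbs weight, Eq.~(\ref{var}) is all that was used in deriving Eq.~(\ref{comp}). Local averages therefore change by $O(\rho^{\alpha-1})$, and Eqs.~(\ref{stress}), (\ref{damage}) and (\ref{main}) hold with the same amplitudes.

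\section{Conclusions and Discussion}

We derived the crack field of linear fracture mechanics from the Gibbs state of an anharmonic lattice at fixed temperature, uniformly in the notch size. The damage profile of the model is given by Eq.~(\ref{main}). Its shape contains no material length, and its two coefficients are properties of the perfect crystal. We also proved that the tip is autonomous, which leads to the scaling law in Eq.~(\ref{strength}).

Two trends reported in Ref.~\cite{yky} follow from Eqs.~(\ref{amp}) and (\ref{tail}). The background damage grows with the temperature, and the profile extends further at $T>0$ than at $T=0$. In the present model, however, the broadening comes from the growing amplitude of a power-law tail, while the stress remains unscreened. The local decay length of the leading term in Eq.~(\ref{tail}) is $2x$. An exponential fit to that term returns a length set by the fitting window. A simulation could distinguish the two descriptions by varying $L$ at fixed $K$, since Eq.~(\ref{main}) predicts that $(d-A)/\sigma$ approaches a function of $x/L$ alone.

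The limits of the result should be kept in mind. We treated nearest-neighbor bonds and the metastable state defined by Eq.~(\ref{pot}), whereas Ref.~\cite{yky} used a longer cutoff and let the particles rearrange. The constants $\delta$ and $\nu_0$ are small and we have not evaluated them. The error bounds are informative for long notches and large distances, so they do not exclude a good exponential fit near a short notch. Equation~(\ref{strength}) concerns local criteria met at small $K$. It gives neither the rupture load of the unmodified LJ solid nor the correction to the notch size, and we did not treat dislocation emission or the growth of voids. A bounded zone of breaking bonds, on the other hand, leaves the inverse square root profile unchanged.

\begin{thebibliography}{99}
\bibitem{yky} A. Yamamoto, F. Kun, and S. Yukawa, \emph{Micro-structure of damage in thermally activated fracture of Lennard-Jones systems}, arXiv:1106.6234.
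\bibitem{alava} M. J. Alava, P. K. V. V. Nukala, and S. Zapperi, Phys. Rev. Lett. \textbf{100}, 055502 (2008); see also arXiv:0804.2224.
\bibitem{timar} G. Tim\'ar and F. Kun, \emph{Crackling noise in three-point bending of heterogeneous materials}, arXiv:1104.5162.
\bibitem{thomson} R. Thomson, C. Hsieh, and V. Rana, J. Appl. Phys. \textbf{42}, 3154 (1971).
\bibitem{slepyan} L. I. Slepyan, \emph{Models and Phenomena in Fracture Mechanics} (Springer, 2002).
\bibitem{bho} M. Buze, T. Hudson, and C. Ortner, Math. Models Methods Appl. Sci. \textbf{29}, 2469 (2019).
\bibitem{braun} J. Braun and M. Buze, Multiscale Model. Simul. \textbf{23}, 711 (2025).
\bibitem{buchel} A. Buchel and J. P. Sethna, Phys. Rev. E \textbf{55}, 7669 (1997).
\bibitem{shapeev} A. V. Shapeev and M. Luskin, arXiv:1409.5739.
\bibitem{adams} S. Adams, S. Buchholz, R. Koteck\'y, and S. M\"uller, arXiv:1910.13564.
\bibitem{bl} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. \textbf{22}, 366 (1976).
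\bibitem{fs} T. Funaki and H. Spohn, Commun. Math. Phys. \textbf{185}, 1 (1997).
\bibitem{aw} S. Armstrong and W. Wu, arXiv:1909.13325.
\bibitem{ad} S. Armstrong and P. Dario, arXiv:2203.14926.
\bibitem{dw} P. Dario and W. Wu, arXiv:2002.02946.
\bibitem{stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions} (Princeton University Press, 1970).
\bibitem{musk} N. I. Muskhelishvili, \emph{Some Basic Problems of the Mathematical Theory of Elasticity} (Noordhoff, 1953).
\bibitem{al} M. Avellaneda and F.-H. Lin, Commun. Pure Appl. Math. \textbf{40}, 803 (1987).
\bibitem{barenblatt} G. I. Barenblatt, Adv. Appl. Mech. \textbf{7}, 55 (1962).
\bibitem{grisvard} P. Grisvard, Arch. Ration. Mech. Anal. \textbf{107}, 157 (1989).
\bibitem{abraham} See \emph{Crack tip relaxation governs onset of fracture instability}, arXiv:cond-mat/0611263, and references therein.
\end{thebibliography}

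\end{document}
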